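\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\Div}{\mathrm{div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}

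\title{Resolution of a viscous self--gravitating gas in vacuum\\ into Lane--Emden stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the long time behavior of a viscous, self--gravitating isentropic gas of finite mass in $R^3$, for $\gamma>3/2$. Every finite energy weak solution, of any size and without symmetry, splits into a non--empty family of Lane--Emden stars of fixed masses and a remainder that vanishes in the energy norm. In particular, the Lane--Emden family is asymptotically stable under non--symmetric perturbations. Every radially symmetric solution converges to the single star carrying its entire mass.
\end{abstract}

\section{Introduction}\label{I}

Consider a finite amount of viscous gas moving in $R^3$ under its own gravity. Its density $\vr=\vr(t,x)$ and velocity $\vu=\vu(t,x)$ obey the Navier--Stokes--Poisson system
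\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{I1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)&=\Div\mathbb S+\vr\Grad\Phi[\vr],\qquad \Phi[\vr]=\frac1{4\pi|x|}*\vr .\label{I2}
\end{align}
The pressure is isentropic and the stress is Newtonian,
\begin{equation}\label{I3}
p(\vr)=a\vr^\gamma,\quad \gamma>\frac32,\qquad
\mathbb S=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\mu_B\Div\vu\,\mathbb I,
\end{equation}
with constants $a,\mu>0$, $\mu_B\ge0$. The gas is surrounded by vacuum:
\begin{equation}\label{I4}
\int_{R^3}\vr\dx=M\in(0,\infty),\qquad \vu\to0\ \mbox{as}\ |x|\to\infty .
\end{equation}
The equilibria are the \emph{Lane--Emden stars} $\Theta_m(x-x_0)$. They are compactly supported, and there is one for each mass $m>0$ and each center $x_0$.

Gaseous stars and the approach to equilibria with vacuum are two of the motivations given by Feireisl and Novotn\'y \cite{FN} for their work on weak--strong uniqueness near vacuum. That principle identifies a weak solution only while a strong one exists, which for large data is known only for a short time. We ask what eventually becomes of the weak solution itself. The closest results known to us are the following.
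\begin{itemize}
\item For a \emph{given} potential force, Feireisl and Petzeltov\'a \cite{FP} proved convergence of weak solutions to an equilibrium, under a connectedness condition on the level sets of the potential. Weak solutions with self--gravitation were constructed by Ducomet et al.\ \cite{DFPS}.
\item Lane--Emden stars minimize the energy at fixed mass. This yields their conditional orbital stability, see Rein \cite{Re} and Luo and Smoller \cite{LS}, but not convergence.
\item Convergence to a star has been proved under spherical symmetry. Luo, Xin, and Zeng \cite{LXZ} treat small perturbations in the free boundary problem, and Ducomet and Zlotnik \cite{DZ} treat a gas around a rigid core.
\item The aggregation--diffusion equation has the same equilibria. Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY} showed that they are radial, and proved convergence to them in the plane, where the potential is confining.
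\end{itemize}

We prove that \emph{every} finite energy weak solution of \eqref{I1}--\eqref{I4} satisfies
\begin{equation}\label{I5}
\vr(t,x)=\sum_j\Theta_{M_j}\big(x-x_j(t)\big)+o(1)\ \mbox{in}\ L^\gamma(R^3),\qquad \int_{R^3}\vr|\vu|^2\dx\to0\quad\mbox{as}\ t\to\infty .
\end{equation}
This is the analogue of soliton resolution for \eqref{I1}--\eqref{I4}. More precisely:
\begin{enumerate}
\item The masses $M_j$ do not depend on time, and $|x_i(t)-x_j(t)|\to\infty$ for $i\ne j$. The limit is taken over all times, not along a sequence.
\item At least one star forms, however large the initial energy and however small the mass.
\item If the energy is close to that of $\Theta_M$, then $M_1$ is close to $M$. To our knowledge, this is the first asymptotic stability result for Lane--Emden stars without symmetry.
\item If the solution is radially symmetric, there is exactly one star and $M_1=M$.
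\end{enumerate}
Outside radial symmetry we do not decide whether several stars, or a loss of mass to infinity, actually occur. We also stress that the viscosity in \eqref{I3} acts in the empty region as well, as in \cite{FN}. Momentum and angular momentum can therefore be lost at infinity, which is why the limit stars do not rotate. The model is not the free boundary problem of \cite{LXZ}.

Our method rests on the \emph{hydrostatic defect}, the $\dot H^{-1}$ norm of $-\Grad p(r)+r\Grad\Phi[r]$, where $r$ is a truncation of the density. Test functions in the style of Lions \cite{Li} show that it is square integrable in time. Concentration--compactness \cite{Li84} then gives \eqref{I5} along sequences. This is not enough, since the equilibria form a continuum and a star could exchange mass with its surroundings forever. Two static estimates close the gap. The first says that the gas around a star is bounded \emph{linearly} by the defect. The mass flux is then quadratic in square integrable quantities, and the mass of each star converges. The second is an inequality of \L ojasiewicz type, which prevents complete dispersion.

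Section \ref{sw} introduces weak solutions and equilibria. The defect is estimated in Section \ref{hd}, and the static estimates are proved in Section \ref{st}. The main theorem is stated and proved in Section \ref{rs}, and radial solutions are treated in Section \ref{ra}.

\section{Weak solutions and equilibria}\label{sw}

We write $\|\cdot\|_q$ for the norm of $L^q(R^3)$ and $B_R=\{|x|<R\}$. Integrals without a specified domain are over $R^3$. The space $D^{1,2}_0\subset L^6$ is the completion of $C_c^\infty$ in the norm $\|\Grad\cdot\|_2$, and $\dot H^{-1}$ is its dual. We set
\[
P(\vr)=\frac{p(\vr)}{\gamma-1},\qquad h(\vr)=P'(\vr),\qquad W[\vr]=\frac12\int\vr\,\Phi[\vr]\dx .
\]
We use the following standard bounds for $f\ge0$:
\begin{equation}\label{sw0}
\big\||x|^{-2}*f\big\|_\infty\le C\|f\|_1^{1/3}\|f\|_\infty^{2/3},\qquad
\int f\,\big(|x|^{-2}*f\big)\dx\le C\|f\|_{3/2}^2,\qquad W[f]\le C\|f\|_{6/5}^2 .
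\end{equation}

\subsection{Finite energy weak solutions}

\begin{Definition}[{\bf Finite energy weak solution}]\label{D1}
A pair $(\vr,\vu)$ is a \emph{finite energy weak solution} of \eqref{I1}--\eqref{I4} if the following holds.
\begin{itemize}
\item {\bf Integrability.} We have $\vr\ge0$, $\int\vr(t)\dx=M$, and
\begin{gather*}
\vr\in C([0,\infty);L^1)\cap C_{\rm weak}([0,\infty);L^\gamma),\qquad
\vr\vu\in C_{\rm weak}([0,\infty);L^{\frac{2\gamma}{\gamma+1}}),\\
\vu\in L^2_\loc([0,\infty);D^{1,2}_0).
\end{gather*}
\item {\bf Equation of continuity.} In the sense of distributions,
\begin{equation}\label{sw1}
\partial_tB(\vr)+\Div(B(\vr)\vu)=\big(B(\vr)-\vr B'(\vr)\big)\Div\vu
\end{equation}
for $B(z)=z$ and for every $B\in C^1[0,\infty)$ that is constant for large $z$.
\item {\bf Momentum equation.} Equation \eqref{I2} holds in the sense of distributions.
\item {\bf Energy inequality.} The energy $E=\int\big(\frac12\vr|\vu|^2+P(\vr)\big)\dx-W[\vr]$ is finite at $t=0$, and
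\begin{equation}\label{sw2}
E(t)+\int_\tau^t\!\!\int\mathbb S:\Grad\vu\dx\dt'\le E(\tau)
\end{equation}
for $\tau=0$ and a.a.\ $\tau>0$, and all $t\ge\tau$.
\end{itemize}
\end{Definition}

This is the class of solutions of the theory of Lions \cite{Li} and of Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP}. See \cite{DFPS} for self--gravitation and \cite{DF} for \eqref{sw2} on unbounded domains. No existence statement is used below.

Fix a solution. Constants may depend on $M$, $E(0)$, and the coefficients in \eqref{I3}. Put $D(t)=\|\Grad\vu(t)\|_2$. By \eqref{sw0} and interpolation, $W[\vr]\le C(\int\vr^\gamma\dx)^{1/(3\gamma-3)}$, where the exponent is less than one. Hence \eqref{sw2} and the Korn and Sobolev inequalities give
\begin{equation}\label{sw3}
\sup_{t\ge0}\big(\|\vr\|_\gamma+\|\sqrt\vr\vu\|_2\big)+\int_0^\infty D^2\dt\le C,\qquad
\|\sqrt\vr\vu\|_2+\|\vr\vu\|_{6/5}\le C\min\{1,D\}.
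\end{equation}
As $\gamma>3/2$, there is $q_0\in[2,\infty)$ such that $\|\vr|\vu|^2\|_{q_0'}\le CD^2$.

Call $\bphi$ \emph{admissible} if, on bounded time intervals, $\bphi$ is bounded in $L^6\cap L^\infty$, $\Grad\bphi$ in $L^2\cap L^{q_0}$, and $\Div\bphi$ in $L^\infty$, while $\partial_t\bphi\in L^2(L^6)$. For such $\bphi$,
\begin{equation}\label{sw4}
\begin{split}
\frac{\rm d}{{\rm d}t}\int\vr\vu\cdot\bphi\dx={}&\int\Big(p(\vr)\Div\bphi+\vr\Grad\Phi[\vr]\cdot\bphi-\mathbb S:\Grad\bphi\Big)\dx\\
&+\int\Big(\vr\vu\cdot\partial_t\bphi+\vr\vu\otimes\vu:\Grad\bphi\Big)\dx .
\end{split}
\end{equation}
This follows by cut--off and mollification, since $p(\vr)$ and $\vr\Grad\Phi[\vr]$ are bounded in $L^1$. If $B$ is constant for large $z$ and $B(0)=0$, then $\Grad\Delta^{-1}B(\vr)$ is admissible. Indeed, \eqref{sw1} and the Calder\'on--Zygmund and Sobolev inequalities give
\begin{equation}\label{sw5}
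\|\partial_t\Grad\Delta^{-1}B(\vr)\|_6\le C\|B(\vr)\vu\|_6+C\|\Div\vu\|_2\le CD .
\end{equation}

\subsection{Lane--Emden stars}

Let $r\in L^1\cap L^\infty(R^3)$, $r\ge0$, $r\not\equiv0$, solve
\begin{equation}\label{sw6}
\Grad p(r)=r\Grad\Phi[r].
\end{equation}
Then $p(r)$ is Lipschitz. By \cite[Theorem 2.2]{CHVY}, any such solution is radially non--increasing about some point.

On $\{r>0\}$ we have $h(r)=\Phi[r]-c$ with a constant $c$. This set cannot be $R^3$, as then $c=0$ and $r\ge C^{-1}|x|^{-1/(\gamma-1)}$ for large $|x|$, which is not integrable. So it is a ball, in which $h(r)$ solves the Lane--Emden equation $-\Delta h(r)=r$. This ordinary differential equation determines $r$ from its central value, see \cite{Ch}. By scaling, the solutions of \eqref{sw6} are exactly the translates of
\begin{equation}\label{sw7}
\Theta_m(x)=m^{\frac2{3\gamma-4}}\,\Theta_1\big(m^{\frac{2-\gamma}{3\gamma-4}}x\big),\qquad \int\Theta_m\dx=m>0 .
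\end{equation}
We call them \emph{stars}. Testing \eqref{sw6} with $x$ gives $W[\Theta_m]=3(\gamma-1)\int P(\Theta_m)\dx$. Hence the energy of a star is
\begin{equation}\label{sw8}
e(m)=\int P(\Theta_m)\dx-W[\Theta_m]=-e_1m^{\frac{5\gamma-6}{3\gamma-4}},\qquad e_1>0 .
\end{equation}

\section{Hydrostatic defect}\label{hd}

For $0\le r\in L^1\cap L^\infty$, define
\[
\vf[r]=-\Grad p(r)+r\Grad\Phi[r],\qquad \RR[r]=\|\vf[r]\|_{\dot H^{-1}},\qquad \Pi[r]=\Delta^{-1}\Div\big(r\Grad\Phi[r]\big).
\]
Since $p(r)-\Pi[r]=-\Delta^{-1}\Div\vf[r]$, we have
\begin{equation}\label{hd1}
\|p(r)-\Pi[r]\|_2\le\RR[r].
\end{equation}

Given $K\ge1$, take a smooth non--decreasing $b$ with $b=0$ on $[0,K]$ and $b=1$ on $[2K,\infty)$. Take also a smooth concave $T$ with $T(z)=z$ on $[0,2K]$ and $T=3K$ on $[4K,\infty)$. Put
\[
r(t)=T(\vr(t)),\qquad \RR(t)=\RR[r(t)],\qquad H(t)=\int p(\vr)b(\vr)\dx,\qquad \Lambda=D^2+H+\RR^2 .
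\]

\begin{Proposition}\label{P1}
If $K$ is large enough, then $\Lambda\in L^1(0,\infty)$ and
\begin{equation}\label{hd2}
\int_\tau^\infty\Lambda\dt\le C\int_\tau^\infty D^2\dt+C\Lambda(\tau)\quad\mbox{for a.a.}\ \tau>0 .
\end{equation}
Moreover, $\RR(t)\to0$ and $\|\vr(t)-r(t)\|_1\to0$ as $t\to\infty$.
\end{Proposition}

\begin{proof}
{\bf Step 1.} Take $\bphi=\Grad\Delta^{-1}b(\vr)$ in \eqref{sw4}. The pressure term equals $H$. We have
\[
\int b(\vr)\dx\le C\min\{K^{-1},K^{-\gamma}H\},\qquad \|\bphi\|_\infty\le CK^{-1/3},\qquad \|\Grad\bphi\|_2\le C\sqrt H,
\]
with $C$ independent of $K$. Split $\vr=\vr_1+\vr_2$, where $\vr_2=\vr1_{\vr>2K}$. As $H$ is bounded,
\begin{equation}\label{hd3}
\|\vr_2\|_1\le CK^{1-\gamma}H,\qquad \|\vr_2\|_{3/2}^2\le CH^{4/3}\le CH .
\end{equation}
By \eqref{sw0} and Fubini's theorem,
\begin{align*}
\int\vr_1|\Grad\Phi[\vr_1]|\,|\bphi|\dx&\le C\big\||x|^{-2}*\vr_1\big\|_\infty^2\int b(\vr)\dx\le CK^{\frac43-\gamma}H,\\
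\big\|\vr\Grad\Phi[\vr]-\vr_1\Grad\Phi[\vr_1]\big\|_1&\le CK^{2/3}\|\vr_2\|_1+C\|\vr_2\|_{3/2}^2 .
\end{align*}
So the gravitational term is at most $C(K^{4/3-\gamma}+K^{-1/3})H$ in absolute value. We fix $K$ so that this is at most $H/4$. The viscous term is bounded by $H/4+CD^2$, and the last integral in \eqref{sw4} by $CD^2$, see \eqref{sw3} and \eqref{sw5}. Thus
\begin{equation}\label{hd4}
\frac12H\le\frac{\rm d}{{\rm d}t}\int\vr\vu\cdot\bphi\dx+CD^2,\qquad \Big|\int\vr\vu\cdot\bphi\dx\Big|\le C\min\{1,D\sqrt H\}.
\end{equation}

{\bf Step 2.} We have $r\Grad\Phi[r]=\Div\mathbb T$, where $\mathbb T=\frac12|\Grad\Phi[r]|^2\mathbb I-\Grad\Phi[r]\otimes\Grad\Phi[r]$. The field $\Grad\Phi[r]$ is bounded in $L^3\cap L^\infty$, and $\|\partial_t\Grad\Phi[r]\|_6\le CD$ by \eqref{sw5}. Hence
\begin{equation}\label{hd5}
\|\mathbb T\|_2\le C,\qquad\|\partial_t\mathbb T\|_2\le CD .
\end{equation}
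It follows that
\[
\bphi=(-\Delta)^{-1}\vf[r]=\Grad\Delta^{-1}p(r)+(-\Delta)^{-1}\Div\mathbb T
\]
is admissible, with bounds uniform in time, $\|\partial_t\bphi\|_6\le CD$, and $\|\Grad\bphi\|_2=\RR$. Since $0\le\vr-r\le\vr_2$, \eqref{sw0} and \eqref{hd3} give
\begin{equation}\label{hd6}
\|\vr-r\|_1+\|p(\vr)-p(r)\|_1+\big\|\vr\Grad\Phi[\vr]-r\Grad\Phi[r]\big\|_1\le CH .
\end{equation}
The pressure and gravitational terms in \eqref{sw4} therefore add up to $\RR^2+O(H)$, and
\begin{equation}\label{hd7}
\frac12\RR^2\le\frac{\rm d}{{\rm d}t}\int\vr\vu\cdot\bphi\dx+C(D^2+H),\qquad \Big|\int\vr\vu\cdot\bphi\dx\Big|\le C\min\{1,D\RR\}.
\end{equation}
Integrating \eqref{hd4} and \eqref{hd7} shows that $\Lambda\in L^1$. Integrating them from $\tau$ to $t_n\to\infty$, with $\Lambda(t_n)\to0$, gives \eqref{hd2}.

{\bf Step 3.} Write
\[
\RR^2=\|p(r)\|_2^2-2\int p(r)\Pi[r]\dx+\|\Div\mathbb T\|_{\dot H^{-1}}^2 .
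\]
Here $\Pi[r]$ is bounded in $W^{1,2}$, and $\|\partial_t\Pi[r]\|_2+\|\partial_tp(r)\|_{W^{-1,2}}\le CD$ by \eqref{hd5} and \eqref{sw1}. Equation \eqref{sw1} also bounds the time derivatives of $\|p(r)\|_2^2$ and $\int r\dx$ by $CD$. So $\RR^2$ and $\|\vr-r\|_1=M-\int r\dx$ are integrable on $(0,\infty)$, with derivatives in $L^2(0,\infty)$. Both therefore tend to zero.
\end{proof}

\section{Densities with small defect}\label{st}

This section does not involve time. We work in the class
\[
\KK=\Big\{r\ \Big|\ 0\le r\le3K,\ \int r\dx\le M\Big\}.
\]
On $\KK$, both $\Grad\Phi[r]$ and $\Pi[r]$ are uniformly bounded in $C^{1/2}(R^3)$.

\subsection{Compactness}

\begin{Lemma}\label{L1}
Let $r_n\in\KK$ and $\RR[r_n]\to0$. Then a subsequence converges in $L^1_\loc$ to some $r$, which is either zero or a star. Along it, $\Grad\Phi[r_n]\to\Grad\Phi[r]$ and $\Pi[r_n]\to p(r)$ locally uniformly.
\end{Lemma}

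\begin{proof}
A subsequence of $\Pi[r_n]$ converges locally uniformly. By \eqref{hd1}, $p(r_n)$ converges to the same limit in $L^2_\loc$, so $r_n\to r$ in $L^q_\loc$ for all finite $q$. The mass at distance greater than $R$ contributes at most $CMR^{-2}$ to $\Grad\Phi[r_n]$. Hence the fields converge locally uniformly, and $r$ solves \eqref{sw6}.
\end{proof}

\subsection{The gas around a star}

\begin{Lemma}\label{L2}
Let $0<m\le M$ and let $R$ be the radius of $\Theta_m$. There are $\ep_0\in(0,m/2)$ and $C=C(m)$ with the following property. If $r\in\KK$, $\RR[r]\le\ep_0$, and $\|r-\Theta_m\|_{L^1(B_{6R})}\le\ep_0$, then
\begin{equation}\label{st1}
\Big|\int r\psi\dx\Big|\le C\,\RR[r]\,\|\Grad\psi\|_2
\end{equation}
for every $\psi\in W^{1,2}$ supported in $\{3R\le|x|\le4R\}$.
\end{Lemma}

\begin{proof}
Write $p=p(r)$, $\vf=\vf[r]$, $\Pi=\Pi[r]$, $\vg=\Grad\Phi[r]$, and
\[
A_s=\{(3-s)R\le|x|\le(4+s)R\}.
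\]
It suffices to prove \eqref{st1} with an arbitrary $\delta\in(\RR[r],2\ep_0]$ in place of $\RR[r]$. The only star that agrees with $\Theta_m$ on $B_{6R}$ is $\Theta_m$. So, by Lemma \ref{L1}, if $\ep_0$ is small then on $A_{3/2}$ the function $\Pi$ is as small as we wish and $\vg$ is as close as we wish to $-mx/(4\pi|x|^3)$.

{\bf Step 1.} Let the subscript $\ell$ denote mollification at the scale $\ell=\delta^{1/3}$. By \eqref{hd1} and the H\"older bound on $\Pi$,
\[
\frac1{|B_\ell|}\int_{|y-x|<\ell}|p(y)-\Pi(x)|\,{\rm d}y\le C\big(\ell^{1/2}+\delta\ell^{-3/2}\big)\le C\delta^{1/6},\qquad |\vf_\ell|\le C\delta\ell^{-5/2}=C\delta^{1/6}.
\]
In particular $|p_\ell-\Pi|\le C\delta^{1/6}$. Since $a^{1/\gamma}r\ge p_\ell(x)^{1/\gamma}-|p-p_\ell(x)|^{1/\gamma}$, Jensen's inequality gives $r_\ell\ge c\,p_\ell^{1/\gamma}-C\delta^{1/(6\gamma)}$. Consequently, in $A_1$,
\[
\frac x{|x|}\cdot\Grad p_\ell=\frac x{|x|}\cdot\big((r\vg)_\ell-\vf_\ell\big)\le-c\,p_\ell^{1/\gamma}+C\delta^{1/(6\gamma)} .
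\]
So, along any ray, $p_\ell^{1-1/\gamma}$ decreases at a fixed positive rate as long as $p_\ell\ge C_1\delta^{1/6}$, with $C_1$ large. It is small at $|x|=2R$. Hence $p_\ell$ falls below $C_1\delta^{1/6}$ before $|x|=5R/2$ and stays below. Thus $\Pi\le C\delta^{1/6}$ in $A_{1/2}$. Distinguishing the cases $p\le2\Pi$ and $p>2\Pi$, we get
\begin{equation}\label{st2}
p\le C\delta^\kappa r+2|p-\Pi|\quad\mbox{in}\ A_{1/2},\qquad\kappa=\frac{\gamma-1}{6\gamma}.
\end{equation}

{\bf Step 2.} Let $\frac14\le s<s'\le\frac12$. Test $\vf$ with $-\zeta x$, where the cut--off $\zeta\ge0$ equals one on $A_s$ and is supported in $A_{s'}$. As $-\vg\cdot x\ge c$, \eqref{st2} and \eqref{hd1} give
\[
\int_{A_s}r\dx\le C\delta+C\int_{A_{s'}}p\dx\le C\delta+C\delta^\kappa\int_{A_{s'}}r\dx ,
\]
with $C$ depending on $s'-s$. After $\lceil1/\kappa\rceil$ iterations,
\begin{equation}\label{st3}
\int_{A_{1/4}}r\dx\le C\delta .
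\end{equation}
Now let $\zeta=1$ on $A_{1/8}$, with support in $A_{1/4}$. Then
\[
\zeta p=\Delta^{-1}\Div\big(\zeta r\vg+p\Grad\zeta\big)-\Delta^{-1}\Div(\zeta\vf).
\]
The first bracket is $O(\delta)$ in $L^1$ by \eqref{st3}, and $|x|^{-2}\in L^{6/5}_\loc$. The last term is $O(\delta)$ in $L^2$. Therefore
\begin{equation}\label{st4}
\|p\|_{L^{6/5}(A_{1/8})}\le C\delta .
\end{equation}

{\bf Step 3.} Finally, let $\zeta\ge0$ equal one on $A_0$, with support in $A_{1/8}$. Using the Oseen tensor, put
\[
\mathbb G(x)=\frac1{8\pi}\Big(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\Big),\qquad \vw=\mathbb G*(\zeta r\vg).
\]
Then $\Div\vw=0$ and $\|\Grad\vw\|_2^2=\int\zeta r\vg\cdot\vw\dx=:Q$. By \eqref{st4},
\[
Q=\langle\vf,\zeta\vw\rangle-\int p\,\Grad\zeta\cdot\vw\dx\le C\delta\sqrt Q ,
\]
so $Q\le C\delta^2$. On the other hand, $\vg$ is uniformly H\"older continuous and $|\vg|\ge c$ on $A_{1/8}$. Hence
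\[
\vg(x)\cdot\mathbb G(x-y)\vg(y)\ge\frac c{|x-y|}-C\quad\mbox{for}\ x,y\in A_{1/8}.
\]
As $\zeta r\ge0$, this yields $\|\zeta r\|_{\dot H^{-1}}^2=2W[\zeta r]\le CQ+C\|\zeta r\|_1^2\le C\delta^2$, and \eqref{st1} follows.
\end{proof}

\subsection{Energy and defect}

The next lemma concerns static states that may have infinite mass, to which \cite{CHVY} does not apply.

\begin{Lemma}\label{L3}
Let $r\ge0$ be a continuous solution of \eqref{sw6} with $\int r(1+|x|)^{-1}\dx<\infty$. Then $h(r)\le\theta_0\Phi[r]$, where $\theta_0=3/4$ if $\gamma\le2$ and $\theta_0=1$ if $\gamma>2$.
\end{Lemma}

\begin{proof}
Write $\Phi=\Phi[r]$ and let $\mathcal C$ be a component of $\{r>0\}$. On $\mathcal C$ we have $h(r)=\Phi-c$ with a constant $c$. If $\mathcal C$ has a boundary point, then $c$ is the value of $\Phi$ there. If $\mathcal C=R^3$, then $c<0$ would bound $r$ from below, contrary to the integrability assumption. So $c\ge0$, which settles the case $\gamma>2$.

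Let $\gamma\le2$ and $n=1/(\gamma-1)\in[1,2)$. The continuous function $v=h(r)1_{\mathcal C}$ satisfies $r1_{\mathcal C}=kv^n$ with a constant $k>0$. Kato's inequality, applied to $(v-\ep)^+$ with $\ep\to0$, gives $\Delta v\ge-kv^n$ in $R^3$. Let a bar denote the mean over the sphere of radius $s$ about $x_1\in\mathcal C$. Then
\begin{equation}\label{st5}
\overline v(s)\ge v(x_1)-\int_0^sk\overline{v^n}(t)\,t\Big(1-\frac ts\Big)\dt,\qquad \Phi(x_1)\ge\int_0^\infty k\overline{v^n}(t)\,t\dt .
\end{equation}

If $n=1$, then $z(s)=s\,\overline v(s/\sqrt k)$ satisfies $z''+z\ge0$, $z(0)=0$, and $z'(0)=v(x_1)$. So $z\ge v(x_1)\sin s$ on $[0,\pi]$, and $\Phi(x_1)\ge2v(x_1)$.

Let $n>1$ and $x_0\in\mathcal C$. Define $\ell(x)$ by $k\ell(x)^2v(x)^{n-1}=0.99$. There is $x_1\in\mathcal C$ such that
\[
v(x_1)\ge v(x_0),\qquad 0.99\,v(x)^n\le v(x_1)^n\ \mbox{for}\ |x-x_1|\le2\ell(x_1).
\]
This is the doubling argument of \cite{PQS}: otherwise we would find a sequence of points along which $v$ grows geometrically, with geometrically decreasing steps, which contradicts the continuity of $v$. Put
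\[
\sigma(s)=0.99\,\frac{\overline{v^n}(\ell(x_1)s)}{v(x_1)^n},\qquad y(s)=s-\int_0^s(s-t)\sigma(t)\,t\dt,\qquad I=\int_0^\infty\sigma(s)\,s\ds .
\]
By \eqref{st5}, Jensen's inequality, and $y\le s$, we have
\[
\Phi(x_1)\ge Iv(x_1),\qquad y''=-s\sigma,\qquad \sigma\le1\ \mbox{on}\ [0,2],\qquad\sigma\ge0.99\,(y^+/s)^2 .
\]
We claim that $I\ge4/3$. Granting this, $c\ge v(x_1)/3\ge v(x_0)/3$, so $\Phi(x_0)\ge\frac43v(x_0)$ and the proof is complete.

Suppose that $I<4/3$, so that $y'>-1/3$. On $[0,2]$ we have $y'\ge1-s^2/2$ and $y\ge s-s^3/6$. Since $I<\infty$, the function $y'$ has a first zero $s_0\ge\sqrt2$, and $y\ge2\sqrt2/3>0.942$ on $[\sqrt2,s_0]$. Thus
\[
1=\int_0^{s_0}\sigma s\ds\ge0.99\Big(\frac{19}{27}+\frac89\log\frac{s_0}{\sqrt2}\Big),\qquad\mbox{whence}\quad s_0<2 .
\]
Let $y_0=y(s_0)$. For $s\ge s_0$ we have $y\ge y_0-(s-s_0)/3$. Jensen's inequality for the function $1/s$ gives
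\[
\frac13>\int_{s_0}^\infty\sigma s\ds\ge\frac{0.99\,y_0^3}{s_0+3y_0/4},\qquad\mbox{that is,}\quad s_0>2.97\,y_0^3-0.75\,y_0 .
\]
As $y_0>0.942$, this yields $s_0>1.77$. But then
\[
y_0=y(\sqrt2)+\int_{\sqrt2}^{s_0}(s-\sqrt2)\sigma s\ds\ge0.942+0.88\int_{\sqrt2}^{1.77}\Big(1-\frac{\sqrt2}s\Big)\ds>0.975 ,
\]
and the same inequality yields $s_0>2.02$. This is a contradiction.
\end{proof}

\begin{Proposition}\label{P2}
Let $\alpha=\frac{2\gamma-1}{\gamma-1}$. There are $\theta<1$ and $C$ such that
\begin{equation}\label{st6}
\int P(r)\dx\le\theta\,W[r]+C\,\RR[r]^{2/\alpha}\quad\mbox{for all}\ r\in\KK .
\end{equation}
\end{Proposition}

\begin{proof}
Since $\gamma>3/2$, we may fix $\theta_1\in(\theta_0,\gamma/2)$. For $\lambda>0$ let
\[
S_\lambda=\{\lambda<r\le2\lambda,\ h(r)>\theta_1\Phi[r]\}.
\]
We shall prove that, for all $0\le r\in L^1\cap L^\infty$,
\begin{equation}\label{st7}
|S_\lambda|\le C\lambda^{-2\gamma}\RR[r]^2 .
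\end{equation}
As $P(r)=rh(r)/\gamma$, summing \eqref{st7} over the levels $2^j\lambda$, $j\ge0$, gives
\[
\int P(r)\dx\le\frac{2\theta_1}\gamma W[r]+CM\lambda^{\gamma-1}+C\lambda^{-\gamma}\RR[r]^2 .
\]
Optimizing in $\lambda$ yields \eqref{st6}.

The rescaling $r\mapsto\lambda^{-1}r(\lambda^{(\gamma-2)/2}x)$ reduces \eqref{st7} to $\lambda=1$. Write $\vf[r]=\Div\mathbb F$ with $\|\mathbb F\|_2=\RR[r]$. It is enough to find $N$, independent of $r$, such that
\[
|S_1\cap(x+B_1)|\le N\int_{x+B_N}|\mathbb F|^2\quad\mbox{for all}\ x,
\]
since we can then integrate in $x$. If there is no such $N$, there are densities $r_n$ with
\begin{equation}\label{st8}
|S_1^n\cap B_1|>n\int_{B_n}|\mathbb F_n|^2\dx .
\end{equation}
Then $\mathbb F_n\to0$ in $L^2_\loc$. Also $\Phi[r_n]\le h(2)/\theta_1$ at some point of $B_1$, so
\begin{equation}\label{st9}
\int r_n(1+|x|)^{-1}\dx\le C .
\end{equation}
Put $p_n=p(r_n)$ and $\vg_n=\Grad\Phi[r_n]$. For any cut--off function $\zeta$,
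\begin{equation}\label{st10}
\zeta p_n=\Delta^{-1}\Div\big(\zeta r_n\vg_n+p_n\Grad\zeta+\mathbb F_n\Grad\zeta\big)-\Delta^{-1}\Div\Div(\zeta\mathbb F_n).
\end{equation}

Fix $R\ge1$ and let $R\le s<s'\le2R$. Choose $\zeta=1$ on $B_s$, supported in $B_{(s+s')/2}$. By \eqref{st9}, the field generated by $r_n1_{|x|>s'}$ is at most $C(R)(s'-s)^{-2}$ on the support of $\zeta$. The field of $r_n1_{|x|<s'}$ is bounded in $L^4$ by $C\|r_n\|_{L^{12/7}(B_{s'})}$. Hence
\[
\|p_n\|_{L^2(B_s)}\le\frac{C(R)}{(s'-s)^2}\Big(1+\|r_n\|_{L^{12/7}(B_{s'})}^2+\|p_n\|_{L^{6/5}(B_{s'})}\Big).
\]
Interpolating with the local $L^1$ bound on $r_n$, we estimate the last two terms by powers of $\|p_n\|_{L^2(B_{s'})}$ smaller than one. For the first of them the power is $5/(6\gamma-3)$. Young's inequality and the iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} show that $r_n$ is bounded in $L^{2\gamma}_\loc$.

As $2\gamma>3$, the fields $\vg_n$ are locally bounded. Returning to \eqref{st10} with $\zeta=1$ on $B_{2R}$, we find on $B_R$
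\[
p_n=\pi_n+\tau_n,\qquad \pi_n\ \mbox{bounded in a H\"older space},\qquad \|\tau_n\|_{L^2(B_R)}\le C(R)\|\mathbb F_n\|_{L^2(B_{3R})}.
\]
So, along a subsequence, $r_n\to r$ in $L^1_\loc$, where $r$ is continuous, and $\pi_n\to p(r)$ uniformly on $B_R$. By \eqref{st9}, $\vg_n\to\Grad\Phi[r]$ and $\Phi[r_n]\ge\Phi[r]-o(1)$, both locally uniformly. Thus Lemma \ref{L3} applies to $r$. On $S_1^n\cap B_1$ it gives
\[
h(r)\le\theta_0\Phi[r_n]+o(1)\le\frac{\theta_0}{\theta_1}h(r_n)+o(1),\qquad 1<r_n\le2 .
\]
Hence $\tau_n\ge c>0$ on this set for large $n$. Therefore $|S_1^n\cap B_1|\le C\int_{B_3}|\mathbb F_n|^2\dx$, which contradicts \eqref{st8}.
\end{proof}

\section{Resolution into stars}\label{rs}

We can now state the main result.

\begin{Theorem}[{\bf Resolution into Lane--Emden stars}]\label{T1}
Let $\gamma>3/2$ and let $(\vr,\vu)$ be a finite energy weak solution of \eqref{I1}--\eqref{I4}. Then there is a non--empty, finite or infinite sequence of masses
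\[
M_1\ge M_2\ge\dots>0,\qquad\sum_jM_j\le M,
\]
and there are curves $x_j:[0,\infty)\to R^3$ with $\dot x_j\in L^2(0,\infty)$, such that, as $t\to\infty$,
\begin{gather}
\vr(t,\cdot+x_j(t))\to\Theta_{M_j}\ \mbox{in}\ L^\gamma_\loc(R^3),\qquad|x_i(t)-x_j(t)|\to\infty\ \mbox{for}\ i\ne j,\label{rs1}\\
\int\vr|\vu|^2\dx\to0,\qquad E(t)\to\sum_je(M_j)<0 .\label{rs2}
\end{gather}
Moreover,
\begin{equation}\label{rs3}
\lim_{N\to\infty}\ \limsup_{t\to\infty}\Big\|\vr(t)-\sum_{j\le N}\Theta_{M_j}(\cdot-x_j(t))\Big\|_{L^\gamma(R^3)}=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
The proof uses the form of the stress only through the bounds $\|\mathbb S\|_2\le C\|\Grad\vu\|_2$ and $\int\mathbb S:\Grad\vu\dx\ge c\|\Grad\vu\|_2^2$. The theorem therefore also holds for the non--Newtonian laws of quadratic growth considered in \cite{FN}, for weak solutions without Reynolds defect.
\end{Remark}

Throughout the proof, $r(t)=T(\vr(t))\in\KK$. By Proposition \ref{P1}, Lemma \ref{L1} applies to $r(t_n,\cdot+y_n)$ for arbitrary $t_n\to\infty$ and $y_n\in R^3$.

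\subsection{Persistence of a star}

\begin{Lemma}\label{L4}
Suppose that $t_n\to\infty$ and $r(t_n,\cdot+y_n)\to\Theta_m$ in $L^1_\loc$. Let $R$ be the radius of $\Theta_m$. For large $n$ there is a curve $X_n$ on $[t_n,\infty)$, with $X_n(t_n)=y_n$ and $|\dot X_n|\le CD$, such that
\begin{gather}
\int_{X_n(t)+B_R}r(t)\dx\ge\frac m2\quad\mbox{for all}\ t\ge t_n,\label{rs4}\\
r(t,\cdot+X_n(t))\to\Theta_{m_n}(\cdot-z_n)\ \mbox{in}\ L^1_\loc\ \mbox{as}\ t\to\infty .\label{rs5}
\end{gather}
Here $|z_n|\le2R$ and $m_n\to m$ as $n\to\infty$.
\end{Lemma}

\begin{proof}
Take $\ep_0$ from Lemma \ref{L2}. By \eqref{sw7}, if stars of mass at most $M$ converge to $\Theta_m$ in $L^1(B_{6R})$, then their masses and centers converge to $m$ and $0$. So we may assume that any such star within distance $\ep_0$ of $\Theta_m$ in $L^1(B_{6R})$ is supported in $B_{2R}$.

Let $\chi\in C_c^\infty(B_{4R})$, $\chi\ge0$, equal one on $B_{3R}$. Define $X=X_n$ by $X(t_n)=y_n$ and
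\[
\dot X=\frac1{\mathsf M}\int\chi(x-X)\vr\vu\dx,\qquad\mathsf M=\int\chi(x-X)\vr\dx,\qquad\mathsf Z=\int(x-X)\chi(x-X)\vr\dx .
\]
The equation for $X$ is uniquely solvable while $\mathsf M\ge m/2$, and $|\dot X|\le CD$ by \eqref{sw3}. Let $[t_n,t_n^*)$ be the maximal interval on which the continuous function
\[
d(t)=\|r(t,\cdot+X(t))-\Theta_m\|_{L^1(B_{6R})}
\]
stays below $\ep_0$. On it, \eqref{rs4} holds and $\mathsf M>m/2$. The equation of continuity gives
\[
\dot{\mathsf M}=\int\vr\,(\vu-\dot X)\cdot\Grad\chi(x-X)\dx,\qquad
\dot{\mathsf Z}=\int(x-X)\,\vr\,(\vu-\dot X)\cdot\Grad\chi(x-X)\dx .
\]
Split $\vr=r+(\vr-r)$. By Lemma \ref{L2}, the part containing $r$ is at most $C\RR D$. By \eqref{sw3} and \eqref{hd6}, the other part is at most
\[
C\|\vr-r\|_1^{1/2}\big(\|\sqrt\vr\vu\|_2+|\dot X|\big)\le C\sqrt H\,D .
\]
We obtain the key estimate
\begin{equation}\label{rs6}
|\dot{\mathsf M}|+|\dot{\mathsf Z}|\le C\Lambda\quad\mbox{on}\ [t_n,t_n^*).
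\end{equation}
As $\Lambda$ is integrable, $(\mathsf M,\mathsf Z)\to(m,0)$ uniformly on these intervals as $n\to\infty$.

Suppose that $t_n^*<\infty$ for infinitely many $n$. By Lemma \ref{L1}, a subsequence of $r(t_n^*,\cdot+X_n(t_n^*))$ converges to a star at distance exactly $\ep_0$ from $\Theta_m$. This star is supported in $B_{2R}$, so it has mass $m$ and center $0$, which is absurd. Hence $t_n^*=\infty$ for large $n$.

For such $n$, \eqref{rs6} shows that $(\mathsf M,\mathsf Z)$ has a limit $(m_n,m_nz_n)$ as $t\to\infty$, and $m_n\to m$. Any limit point of $r(t,\cdot+X_n(t))$ is a star supported in $B_{2R}$, with mass $m_n$ and center $z_n$. This proves \eqref{rs5}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

{\bf Step 1. The stars.} Call a curve $x(t)$ with $\dot x\in L^2(0,\infty)$ a \emph{track of mass $m>0$} if $r(t,\cdot+x(t))\to\Theta_m$ in $L^1_\loc$. A star determines its center, so the only possible finite limit point of the difference of two tracks is $0$. By continuity, their distance tends either to zero or to infinity. In the first case their masses agree and we identify them.

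The masses of distinct tracks add up to at most $M$. We may therefore list all distinct tracks as $x_1,x_2,\dots$, with $M_1\ge M_2\ge\dots$. For the moment the list may be empty. We put $M_j=0$ beyond its end, and $\Theta_0=0$.

\medskip
{\bf Step 2. There are no other stars.} Fix $N\ge0$, and suppose that $t_n\to\infty$ and $|y_n-x_j(t_n)|\to\infty$ for all $j\le N$. We claim that any local limit of $r(t_n,\cdot+y_n)$ has mass at most $M_{N+1}$.

Otherwise, after a fixed translation, the limit is $\Theta_m$ with $m>M_{N+1}$. For large $n$, Lemma \ref{L4} provides a track $X_n+z_n$ of mass $m_n>M_{N+1}$. It must be identified with $x_j$ for some $j\le N$. Let $R$ and $R_j$ be the radii of $\Theta_m$ and $\Theta_{M_j}$. The distance $|X_n(t)-x_j(t)|$ is large at $t=t_n$ and tends to $|z_n|\le2R$. So it equals $R_j+3R$ at some time $t\ge t_n$. By \eqref{rs4}, the annulus
\[
R_j\le|x-x_j(t)|\le R_j+4R
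\]
then carries $r$--mass at least $m/2$. For large $n$ this is impossible, because $x_j$ is a track.

\medskip
{\bf Step 3. The remainder and the energy.} Let $O_N(t)$ be the complement of the supports of the functions $\Theta_{M_j}(\cdot-x_j(t))$, $j\le N$. Let $\eta_N=\|\Theta_{M_{N+1}}\|_\infty$, which tends to zero by \eqref{sw7}. Step 2 and the last assertion of Lemma \ref{L1} give
\[
\limsup_{t\to\infty}\ \sup_{O_N(t)}\Pi[r(t)]\le p(\eta_N).
\]
By \eqref{hd1}, the measure of $O_N(t)\cap\{r(t)>\eta\}$ tends to zero for each $\eta>\eta_N$. As $r$ is bounded,
\[
\limsup_{t\to\infty}\int_{O_N(t)}r^\gamma\dx\le M\eta_N^{\gamma-1}.
\]
This proves \eqref{rs1} and \eqref{rs3} with $r$ in place of $\vr$.

By interpolation, the remainder is also small in $L^{6/5}$, and $\|\vr-r\|_{6/5}\to0$. The gravitational interaction of distinct stars tends to zero. Hence
\[
\int P(r)\dx-W[\vr]\to E_\infty:=\sum_je(M_j),
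\]
and
\begin{equation}\label{rs7}
E(t)=E_\infty+\int\Big(\frac12\vr|\vu|^2+P(\vr)-P(r)\Big)\dx+o(1).
\end{equation}
The integral in \eqref{rs7} is non--negative and at most $C\Lambda$. Applying \eqref{sw2} from times $\tau_n\to\infty$ with $\Lambda(\tau_n)\to0$, we get $\limsup_{t\to\infty}E(t)\le E_\infty$. So the integral tends to zero. Since $(\vr-r)^\gamma\le\vr^\gamma-r^\gamma$, we conclude that $\|\vr-r\|_\gamma\to0$. This proves \eqref{rs1}--\eqref{rs3}, except for the strict inequality $E_\infty<0$.

\medskip
{\bf Step 4. At least one star forms.} Suppose that the list is empty. Then $E(t)\to0$. Using \eqref{sw2}, the inequality $W[\vr]\ge W[r]$, and Proposition \ref{P2}, we get for a.a.\ $\tau$
\[
c\int_\tau^\infty D^2\dt\le E(\tau)\le C\Lambda(\tau)+C\Lambda(\tau)^{1/\alpha}-(1-\theta)W[r(\tau)].
\]
Put $Y(\tau)=\int_\tau^\infty\Lambda\dt$. Since $Y$ and $W[r]$ are bounded, \eqref{hd2} yields
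\begin{equation}\label{rs8}
\big(Y+W[r]\big)^\alpha\le C\Lambda=-CY'\quad\mbox{a.e.\ in}\ (0,\infty).
\end{equation}
As in the \L ojasiewicz--Simon method \cite{Si}, we integrate this inequality and then sum over dyadic time intervals. For $t\ge1$ this gives
\begin{equation}\label{rs9}
Y(t)\le Ct^{-\frac{\gamma-1}\gamma},\qquad\int_0^tD\dt'\le Ct^{\frac1{2\gamma}} .
\end{equation}

Let $\chi\in C_c^\infty(B_2)$, $0\le\chi\le1$, equal one on $B_1$. By \eqref{sw3},
\[
\Big|\frac{\rm d}{{\rm d}t}\int\vr\,\chi(x/L)\dx\Big|\le\frac{CD}L .
\]
Take $L=C_1t^{1/(2\gamma)}$ with $C_1$ large. Then $\int_{B_{2L}}r(t)\dx\ge M/2$ for large $t$, so $W[r(t)]\ge ct^{-1/(2\gamma)}$. By \eqref{rs8},
\[
Y(t)\ge\int_t^{2t}\Lambda\dt'\ge c\,t^{1-\frac\alpha{2\gamma}} .
\]
Comparison with \eqref{rs9} forces
\[
\frac\alpha{2\gamma}=\frac{2\gamma-1}{2\gamma(\gamma-1)}\ge\frac{2\gamma-1}\gamma ,
\]
that is, $\gamma\le3/2$. This contradiction shows that the list is not empty, and $E_\infty<0$ by \eqref{sw8}. \qed

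\subsection{Asymptotic stability}

\begin{Corollary}[{\bf Asymptotic stability without symmetry}]\label{C1}
In the setting of Theorem \ref{T1}, suppose that $E(0)\le(1-\eta)e(M)$ with $0\le\eta<1$. Then
\[
M_1\ge(1-\eta)^{\frac{3\gamma-4}{2\gamma-2}}M,\qquad \vr(t,\cdot+x_1(t))\to\Theta_{M_1}\ \mbox{in}\ L^\gamma_\loc ,
\]
and $\|\vr(t)-\Theta_{M_1}(\cdot-x_1(t))\|_1\to M-M_1$.
\end{Corollary}

\begin{proof}
Let $\beta=\frac{5\gamma-6}{3\gamma-4}>1$. By \eqref{sw2}, \eqref{sw8}, and \eqref{rs2},
\[
(1-\eta)M^\beta\le\sum_jM_j^\beta\le M_1^{\beta-1}M .
\]
The other assertions follow from \eqref{rs1} and the conservation of mass.
\end{proof}

\section{Radially symmetric solutions}\label{ra}

Under radial symmetry we can also exclude any loss of mass.

\begin{Theorem}[{\bf Global attraction, radial solutions}]\label{T2}
Let $\gamma>3/2$ and let $(\vr,\vu)$ be a finite energy weak solution of \eqref{I1}--\eqref{I4} of the form $\vr=\vr(t,|x|)$, $\vu=u(t,|x|)\,x/|x|$. Then
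\[
\vr(t)\to\Theta_M\ \mbox{in}\ L^1\cap L^\gamma(R^3),\qquad\int\vr|\vu|^2\dx\to0\quad\mbox{as}\ t\to\infty .
\]
\end{Theorem}

\begin{proof}
Let $\mathfrak m(t,x)$ be the mass in $B_{|x|}$, and let $L_m(t)$ be the smallest radius of a centered ball containing the mass $m$. It suffices to show that $L_m$ is bounded in time for each $m\in[M/2,M)$. Indeed, every limit point in Lemma \ref{L1} is then a centered star of mass $M$. This gives convergence in $L^1$, and the rest follows from Theorem \ref{T1}.

{\bf Step 1.} The derivatives of $\mathfrak m$ belong to $L^2_\loc(L^{6/5}_\loc)$, and $\partial_t\mathfrak m+\vu\cdot\Grad\mathfrak m=0$. Given $M/2\le m<m'<M$, let $\chi=\chi(\mathfrak m)$ be a smooth function of $\mathfrak m$ with values in $[0,1]$, equal to one for $\mathfrak m\le m$ and to zero for $\mathfrak m\ge(m+m')/2$. Its support in $x$ is bounded on bounded time intervals. As $\chi$ is transported by $\vu$, \eqref{sw1} remains valid with $B$ and $B'$ multiplied by $\chi$. For $0<\lambda\le1$ put
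\[
B(\vr)=\big((1-\vr/\lambda)^+\big)^3,\qquad g=B-\vr B',\qquad U=\int\chi\dx,\qquad V=\int\chi B(\vr)\dx .
\]
Then $g\in C^1$ vanishes for $\vr\ge\lambda$, $B\le g\le1$, and $|g-\vr g'|\le C$. Moreover,
\begin{equation}\label{ra1}
\dot V=\int\chi g\,\Div\vu\dx,\qquad V\le U\le8V+\frac{2M}\lambda,\qquad L_m^3\le\frac{3U}{4\pi}\le L_{m'}^3 .
\end{equation}

The field $\bphi=\Grad\Delta^{-1}(\chi g)$ is admissible. By radial symmetry, \eqref{sw0}, and the argument for \eqref{sw5},
\[
|\Grad\bphi|\le C,\qquad|\bphi|\le CU^{1/3},\qquad\|\partial_t\bphi\|_6\le CD,
\]
with $C$ independent of $\lambda$, $m$, and $m'$. Let $\nu=\frac43\mu+\mu_B$. Then $\int\mathbb S:\Grad\bphi\dx=\nu\dot V$. So \eqref{sw4} shows that $Z=\nu V+\int\vr\vu\cdot\bphi\dx$ satisfies
\begin{equation}\label{ra2}
\dot Z\le\int\chi g\,\big(p(\vr)-\Pi\big)\dx+CD^2,\qquad \Pi=\int_{|x|}^\infty\frac{\vr\,\mathfrak m}{4\pi s^2}\ds\ge0 .
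\end{equation}
By \eqref{ra1} and Young's inequality,
\begin{equation}\label{ra3}
\frac\nu2V-\frac C\lambda\le Z\le2\nu V+\frac C\lambda .
\end{equation}

{\bf Step 2.} Dropping $\Pi$ in \eqref{ra2}, we get $\dot Z\le C\lambda^\gamma(Z+C/\lambda)+CD^2$. Given $t^*\ge1$, choose $\lambda=(t^*)^{-1/\gamma}$. Gronwall's lemma gives
\begin{equation}\label{ra4}
L_m(t)^3\le C(m)\,(t^*)^{1/\gamma}\quad\mbox{for}\ 0\le t\le t^* .
\end{equation}

Next, suppose that $L_{m'}\le L$ on an interval $[\tau,t^*]$, where $L\ge1$. Since ${\rm d}\mathfrak m=4\pi s^2\vr\ds$, we have on the support of $\chi$
\[
\Pi\ge\omega:=c\,(m'-m)L^{-4}.
\]
Choose $\lambda$ with $p(\lambda)=\omega/2$; we may take $c$ so small that $\lambda\le1$. Then \eqref{ra2} and \eqref{ra3} give
\[
\dot Z\le-\frac\omega2V+CD^2\le-c\,\omega\Big(Z-\frac C\lambda\Big)+CD^2 .
\]
Hence
\begin{equation}\label{ra5}
L_m(t)^3\le CL^3e^{-c\omega(t-\tau)}+C\omega^{-1/\gamma}\quad\mbox{for}\ \tau\le t\le t^* .
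\end{equation}

{\bf Step 3.} Fix $M/2\le m_0<m_*<M$. For large $t^*$ put
\[
m_k=m_*-2^{-k}(m_*-m_0),\qquad t_k=\frac{t^*}2(1+2^{-k}),\qquad\ell_k=\max\Big\{1,\sup_{[t_k,t^*]}L_{m_k}\Big\}.
\]
By \eqref{ra4} with $m=m_*$, we have $\ell_k\le C(t^*)^{1/(3\gamma)}$ for all $k$. Let $\vartheta=4/(3\gamma)<1$ and $N=\lceil\sqrt{\log t^*}\,\rceil$. For $k<N$, apply \eqref{ra5} with $m=m_k$, $m'=m_{k+1}$, $\tau=t_{k+1}$, and $L=\ell_{k+1}$. If $t\ge t_k$, then
\[
\omega(t-\tau)\ge c\,4^{-N}(t^*)^{1-\vartheta},
\]
so the first term in \eqref{ra5} is at most one for large $t^*$. We obtain $\ell_k\le C2^k\ell_{k+1}^\vartheta$, and therefore
\[
\log L_{m_0}(t^*)\le\log\ell_0\le C\sum_{k\ge0}(1+k)\vartheta^k+C\vartheta^N\log t^* .
\]
The right--hand side is bounded as $t^*\to\infty$, which completes the proof.
\end{proof}

\end{document}
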